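\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Complete Obstruction to Lifting D7-Branes\\[.3cm]
to F-Theory and the Gauge Group at Finite Coupling}\\[1cm]
{\bf Abstract}
\end{center}
\noindent
Model building with D7-branes requires knowing which perturbative
configurations exist at finite string coupling. We determine them for every
smooth Calabi-Yau orientifold with O7$^-$-planes, in any dimension. A
configuration arises from a weak coupling limit of F-theory if and only if its
equation restricts on the O7-plane to the square of a 4-canonical form. This
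contains the known double intersection rule and, in addition, a discrete
obstruction in $H^1(\mathrm{O7},\ZZ_2)$. For the base $\CP^2$, the branes with
double intersections form $2^{20}$ families of equal dimension, and only one
family lifts. We then show that the gauge group causes no further obstruction.
In the absence of O3-planes, any collection of unitary, symplectic and even
orthogonal stacks on smooth divisors, completed if necessary by a generic
Whitney brane, lifts to a smooth elliptic Calabi-Yau manifold once this
square-root condition holds. The lift has exactly the perturbative gauge algebra,
including all massless $U(1)$ factors. No Tate form is assumed and the stacks
may intersect arbitrarily.

\section{Introduction}

Gauge sectors of type IIB orientifolds are most easily designed by placing
D7-branes on divisors of a Calabi-Yau manifold. At finite coupling the same
vacuum has to be described by an elliptic fibration~\cite{Vafa}, from which the
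brane picture is recovered in Sen's limit~\cite{Sen}. One therefore needs to
know which brane configurations come from such a fibration, and whether their
gauge group survives when the coupling is switched on.

Braun, Hebecker and Triendl~\cite{BHT} took up both questions. They found that
in Sen's limit D7-branes meet the O7-plane only in double points, and that this
accounts for the number of obstructed moduli over $\CP^1\times\CP^1$ and
$\CP^2$. For the base $\CP^1$ they expressed the brane positions as periods of
M-theory cycles, so that a gauge group is maintained by keeping certain cycles
shrunk. They left the higher-dimensional case as a goal.

The double intersection rule was explained perturbatively in~\cite{CDE}, where
it is also stated to force Sen's form of the brane in the example of $\CP^3$.
The count of moduli and cycles was extended to K3 orientifolds in~\cite{BGHT}.
Clingher, Donagi and Wijnholt~\cite{CDW} turned Sen's limit into a normal
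crossing degeneration. Gluing and smoothing such varieties was proposed as a way
to construct F-theory models in~\cite{DKW}. Lifts with a prescribed gauge group
are usually obtained from Tate forms~\cite{Tate}, which are not
general~\cite{KMSS}, or from an ansatz adapted to the model, as for the $U(1)$
models of~\cite{CMV}. Uplifts of toric hypersurface orientifolds were recently
constructed in~\cite{HM}.

In the present paper we prove two general results. The first is a necessary and
sufficient condition for a lift to exist. It shows that double intersections
are not sufficient, although counting moduli cannot reveal this. The second is
that intersecting stacks lift together with their full gauge algebra. To our
knowledge neither was known in this generality. The paper is organized as
follows.

In Sect.~\ref{nec} we study an arbitrary weak coupling limit, without assuming
Sen's ansatz or a fixed base. We show that the D7-brane equation always becomes
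a global square on the O7-plane.

In Sect.~\ref{suf} we prove the converse. The square root has to be extended
away from the O7-plane. We identify this with the extension problem for
pluricanonical forms and solve it with a theorem of Demailly, Hacon and
P\u{a}un. The numbers of allowed and obstructed moduli are then given by
plurigenera of the O7-plane.

Section~\ref{z2} is devoted to the discrete part of the obstruction. It occurs
in six and in four dimensions. Over $\CP^2$ it excludes stacks of 21 or 23
branes on a line, two values which are known to be missing from Tate tunings.

In Sect.~\ref{stacks} we associate a smooth conic bundle with a configuration of
stacks and identify the divisors swept out by the M-theory cycles of the simple
roots. In Sect.~\ref{fin} we turn on the coupling. Each root imposes a
finite number of equations, and we show that they can be solved to all orders by
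adjusting the brane positions. In Sect.~\ref{gauge} we compute the discriminant
and the gauge algebra of the resulting fibration. We end with a summary and a
list of the cases which remain open.

\section{The D7-brane in an arbitrary weak coupling limit}\label{nec}

In this section we fix the setting and derive the necessary condition. Let $X$
be a smooth connected projective variety of dimension $d$ with a nowhere
vanishing holomorphic $d$-form $\Omega$. Let $\sigma$ be an involution with
$\sigma^*\Omega=-\Omega$, and $\pi:X\to B=X/\sigma$ the quotient. The fixed locus
of codimension one is a smooth divisor $R$, the O7-plane, with equation $\xi=0$.
We assume that it is non-empty and that all its components are of type O7$^-$.
Fixed components of higher codimension, such as O3-planes, are allowed until
Sect.~\ref{stacks}. They are disjoint from $R$, and their images are the
singularities of $B$.

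We identify $R$ with its image in $B$, which is the zero locus of a section
$h=\xi^2$ of $-2K_B$. For even $m$ we write
\be
A_m=H^0(B,-mK_B)=H^0(X,\cO(mR))^\sigma\,,\qquad p_m=h^0(R,mK_R)\,.
\ee
Adjunction gives $\cO_X(R)|_R=K_R$, so that elements of $A_m$ restrict to
$m$-canonical forms on $R$. A D7-brane configuration which cancels the D7
tadpole is a non-zero $P\in A_8$, taken up to scale.

By a {\it lift} of $P$ we mean a smooth family of bases $B_t$, with $B_0$ the
smooth locus of $B$, together with Weierstrass models $y^2=x^3+fx+g$ depending
holomorphically on $t$. We require
\be\label{lift}
f|_{t=0}=-3h^2,\quad g|_{t=0}=-2h^3,\quad
\Delta=4f^3+27g^2=t^k\big(h^2P+O(t)\big)
\ee
for some $k$ and some normalization of $h$ and $P$. The first two conditions are
not an ansatz. If the general fibre at $t=0$ is nodal, they hold with $h=3g/2f$,
which is holomorphic because its square is $-f/3$.

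We now run a version of Tate's algorithm in the parameter $t$. Let $n$ be the
largest integer such that, near every point of $B_0$, there is a holomorphic
extension $H$ of $h$ with $f\equiv-3H^2$ and $g\equiv-2H^3$ modulo $t^n$. We have
$1\le n\le k$. The function $H$ is unique modulo $t^n$, since $t$ does not divide
the sum of two such extensions. Writing
\be
f=-3H^2+t^na\,,\qquad g=-2H^3+t^n(Ha+c)\,,
\ee
one finds
\be\label{disc}
\Delta=-108\,t^nH^3c+t^{2n}\big(-9H^2a^2+54Hac+27c^2\big)+4t^{3n}a^3 .
\ee

If $k<2n$, the leading coefficient of $\Delta$ comes from the first term. It is
divisible by $h^3$, so $P|_R=0$.

If $k\ge2n$, then $c=t^nc'$. The coefficient of $t^{2n}$ in~(\ref{disc}) is
\be\label{lead}
-9h^2\,(a_0^2+12hc_0')\,,
\ee
where the index $0$ denotes the value at $t=0$. Suppose that $k>2n$, so
that~(\ref{lead}) vanishes everywhere. Since $h$ is reduced, $a_0=hs$ near every
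point. Replacing $H$ by $H-t^ns/6$ then gives both congruences modulo $t^{n+1}$,
which contradicts the choice of $n$. Hence $k=2n$ and $P|_R=-9a_0^2|_R$. Changing
$H$ by $t^ns$ changes $a_0$ by $6hs$. The local expressions $a_0|_R$ therefore
patch to a global section of $4K_R$.

In both cases we have shown that a lift requires
\be\label{crit}
P|_R=\rho^2\qquad\mbox{for some}\quad\rho\in H^0(R,4K_R)\,.
\ee

\section{Extension from the O7-plane and the number of obstructions}\label{suf}

To construct a lift from~(\ref{crit}), we have to extend $\rho$ to $B$. For a
Fano base this follows from a vanishing theorem. In general the obstruction lies
in $H^1(B,-2K_B)$, which need not vanish. We will show that the obstruction
itself always does: the sequence
\be\label{ext}
0\to A_{m-2}\xrightarrow{\ h\ }A_m\to H^0(R,mK_R)\to0
\ee
is exact for every even $m\ge2$.

Only surjectivity needs proof. We use two known results about a smooth prime
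divisor $S$ in a smooth projective variety $X$ with trivial canonical bundle.
\begin{itemize}
\item If $S$ is not contained in the non-nef locus of $K_X+S\sim S$, then every
section of $mK_S$, $m\ge2$, extends to a section of $\cO_X(mS)$. This is
Theorem~1.7 of~\cite{DHP} with vanishing fractional boundary, in which case its
extension obstruction divisor is zero.
\item Every irreducible component of the non-nef locus of a pseudo-effective
divisor on $X$ is uniruled~\cite{Tak,BBP}.
\end{itemize}
Let $S$ be a component of $R$ which carries a non-zero $m$-canonical form. Then
$S$ is not uniruled, so the form extends to a section of $\cO_X(mS)$. Multiply
this section by the $m$th power of the equation of $R-S$. The product is a
section of $\cO_X(mR)$ which restricts to the given form on $S$ and to zero on
the other components. Averaging over $\sigma$ does not change this restriction,
since the bundle is pulled back from $B$. Summing over components
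proves~(\ref{ext}).

Now assume~(\ref{crit}) and extend $\rho$ to $\eta\in A_4$. Then
$P=\eta^2+12h\chi$ for some $\chi\in A_6$. Sen's family
\be
f=-3h^2+t\eta\,,\qquad g=-2h^3+th\eta+t^2\chi
\ee
has $\Delta=-9t^2h^2P+O(t^3)$ and is a lift.

The same sequence gives the number of moduli at fixed $X$. It implies
$\dim A_m=1+p_2+p_4+\dots+p_m$. The squaring map on $H^0(R,4K_R)$ is finite, so
its image is a closed irreducible cone of dimension $p_4$ in $H^0(R,8K_R)$. The
configurations which lift form the preimage of this cone in $A_8$. We summarize:

\medskip\noindent
{\bf Result 1.} {\it A D7-brane configuration $P$ has a lift if and only if
$P|_R$ is the square of a section of $4K_R$. The configurations which lift form
an irreducible closed subvariety of $\mathbb{P}(A_8)$ with}
\be\label{count}
\mbox{\it dimension}\ \ p_2+2p_4+p_6\,,\qquad
\mbox{\it codimension}\ \ p_8-p_4\,.
\ee

The cases computed in~\cite{BHT,CDE} provide a check:
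\begin{center}
\begin{tabular}{c|c|c|c}
$B$&$p_m$ for $m\ge2$&allowed moduli&obstructed moduli\\ \hline
$\CP^1$&$4$&16&0\\
$\CP^1\times\CP^1$&$8(2m-1)$&224&64\\
$\CP^2$&$9(2m-1)$&252&72\\
$\CP^3$&$36+64m(m-1)$&3728&2816
\end{tabular}
\end{center}
If $X$ is a threefold and $R$ is a connected surface of general type,
(\ref{count}) gives $22K^2$ obstructed moduli. Here $K^2$ is evaluated on the
minimal model of $R$.

\section{A $\ZZ_2$ obstruction beyond double intersections}\label{z2}

Let us compare~(\ref{crit}) with the double intersection rule. Consider a
component of $R$ on which $P$ does not vanish identically. The rule says that the
divisor of $P|_R$ is of the form $2\Gamma$. We can then define
\be
\alpha(P)=\cO_R(\Gamma-4K_R)\ \in\ \operatorname{Pic}(R)[2]=H^1(R,\ZZ_2)\,,
\ee
setting $\alpha=0$ on components where $P$ vanishes. Condition~(\ref{crit}) is
equivalent to double intersections {\it together with} $\alpha(P)=0$. Such
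two-torsion classes are familiar from the classical theory of contact
curves~\cite{Dol}.

The class $\alpha$ has a natural interpretation, which we will not need below.
In~\cite{CDE} double intersections follow from requiring that the amplitude
$e^{\pi i\tau}\propto\sqrt P/h^2$ of a D$(-1)$-instanton stuck on the O7-plane be
single-valued around the D7-brane. The class $\alpha$ is the sign which this
amplitude picks up along the non-trivial 1-cycles of the O7-plane.

Let $X$ be a K3 surface on which $R$ contains a curve of genus $g_R\ge2$. By the
Hodge index theorem the other components of $R$ are rational, so $P$ vanishes on
them. For each of the $2^{2g_R}$ values of $\alpha$, Riemann-Roch gives
$h^0(4K_R+\alpha)=7(g_R-1)$. By~(\ref{ext}), the square of each of these sections
is the restriction of some $P$. Thus the branes with double intersections form
$2^{2g_R}$ irreducible families, {\it all of the same dimension}. Any two of them
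meet exactly where $P|_R=0$. Away from this locus, only the family $\alpha=0$
lifts. There are $2^{18}$ families for $\CP^1\times\CP^1$ and $2^{20}$ for
$\CP^2$. The agreement of dimensions found in~\cite{BHT,BGHT} holds for each of
them and hence cannot detect the obstruction.

As an explicit example take $B=\CP^2$ and $P=\ell^NQ$. Here $\ell$ is a line
which does not divide $Q$, and $N=21$ or $23$. If~(\ref{crit}) holds, then
$\ell Q|_R$ is the square of a section of $\cO_R((25-N)/2)$. Every such section
is the restriction of a polynomial $\eta$. Since $\ell Q-\eta^2$ has degree at
most four and vanishes on a smooth sextic, it is zero. Then $\ell$ divides $Q$, a
contradiction. So no configuration with exactly 21 or 23 branes on a line has a
lift.

Double intersections alone would allow both numbers. Each of the six lines
$x_1=\zeta x_3$, $\zeta^6=1$, meets the sextic $x_1^6+x_2^6=x_3^6$ in a single
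point of multiplicity six. Hence $\ell_1^{23}\ell_2$ and
$\ell_1^{21}\ell_2\ell_3\ell_4$ obey the rule. The absence of $SU(21)$ and
$SU(23)$ on a line is known for Tate tunings~\cite{MT,JT}. For the stacks seen at
weak coupling, it now follows without any ansatz.

If $d\ge3$, $X$ is simply connected and $R$ is ample, the Lefschetz theorem gives
$H^1(R,\ZZ_2)=0$. Double intersections are then sufficient, as stated
in~\cite{CDE} for $\CP^3$. This is not true for all four-dimensional models. Take
the double cover of $\CP^2$ branched over a smooth quartic $\mathcal{C}$. Let $X$
be the Weierstrass threefold over it whose coefficients are general polynomials
of degree four and six on $\CP^2$, and let $\sigma$ be the covering involution.
Then $R$ is an elliptic surface with section over $\mathcal{C}$, and $K_R$ is the
pullback of $\cO(2)$. The bundle $\cO_{\mathcal{C}}(8)\otimes\alpha$ has sections
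for each of the 63 non-trivial two-torsion classes $\alpha$ on $\mathcal{C}$.
By~(\ref{ext}) their squares give 63 families of branes with double intersections
and no lift.

\section{Brane stacks and conic bundles}\label{stacks}

Sen's family does not in general preserve the gauge group, since the terms of
order $t^3$ in $\Delta$ can split a stack. We now construct a different lift which
does. From here on we assume that $d\ge2$, that $H^i(X,\cO)=0$ for $0<i<d$, and
that $R$ is the whole fixed locus. Then $B$ is smooth, $H^i(B,\cO)=0$ for $i>0$,
and $X$ is the hypersurface $\xi^2=h$ in the line bundle $L=-K_B$.

Let $C_a=\{s_a=0\}$ be smooth connected divisors of $X$ with distinct images
$D_a\subset B$. Place $N_a$ branes and their images on $C_a$. There are three
types:
\begin{center}
\begin{tabular}{c|c|c|c}
type&divisor&multiplicity of $D_a$&perturbative group\\ \hline
U&$\sigma C_a\neq C_a$&$N_a$&$U(N_a)$\\
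Sp&$\sigma C_a=C_a\not\subset R$&$2N_a$&$Sp(N_a)$\\
SO&$C_a\subset R$&$N_a$&$SO(2N_a)$
\end{tabular}
\end{center}
For types Sp and SO the divisor $D_a$ is smooth. Nothing is assumed about the way
in which the $C_a$ and their images intersect. With $\Nm s=s\,\sigma^*s$ we write
\be
P=P_0\prod_a(\Nm s_a)^{N_a}\,,\qquad M=\cO_X\Big(4R-\sum_aN_aC_a\Big)\,.
\ee
The remaining brane $D_0=\{P_0=0\}$ is defined by a section of the norm of $M$.
We make two assumptions.
\begin{itemize}
\item[(i)] $P_0|_R=\rho^2$ for some $\rho\in H^0(R,M|_R)$.
\item[(ii)] $D_0$ is empty or a generic Whitney brane. By this we mean that
$\pi^{-1}D_0$ is reduced and irreducible, and that $D_0$ differs from the $D_a$
and is smooth away from $R$. Moreover, writing locally $P_0=\eta^2-h\chi$ with
$\eta|_R=\rho$, the differentials $dh,d\eta,d\chi$ are independent wherever
$h=\eta=\chi=0$.
\end{itemize}
If no stack lies on $R$, then (i) is equivalent to~(\ref{crit}), so it is
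necessary. On a component of $R$ which carries a stack, it is the usual split
condition for an even orthogonal group.

Let $n_U$ be the number of stacks of type U plus the number of $SO(2)$ stacks.
Let $\kappa$ be the dimension of the span of the classes $[C_a]-[\sigma C_a]$ in
$H^2(X,\QQ)$. In type IIB theory, $\kappa$ of the $n_U$ abelian factors acquire a
geometric St\"uckelberg mass~\cite{GKPW}. This section and the next two are
devoted to proving the following.

\medskip\noindent
{\bf Result 2.} {\it Under assumptions (i) and (ii), $P$ has a lift whose members
at small $t\neq0$ are the Weierstrass models of flat elliptic fibrations
$Y_t\to B_t$ with section. Here $Y_t$ is a compact complex manifold with trivial
canonical bundle and $H^i(Y_t,\cO)=0$ for $0<i\le d$. Its gauge algebra, defined
by the fibral divisors and the Mordell-Weil rank, is}
\be\label{alg}
\bigoplus_{\rm U}\mathfrak{su}(N_a)\ \oplus\
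\bigoplus_{\rm Sp}\mathfrak{sp}(N_a)\ \oplus
\bigoplus_{{\rm SO},\,N_a\ge2}\mathfrak{so}(2N_a)\ \oplus\
\mathfrak{u}(1)^{\,n_U-\kappa}.
\ee

We start with a twisted form of the conic bundle of~\cite{CDW}. Consider the rank
three bundle on $B$
\be
\mathcal{E}=\{(w,v)\in\pi_*M\oplus\cO_B\ :\ w|_R=\rho v\}\,.
\ee
Locally $w=\eta v+hx+\xi y$, and $(x,y,v)$ are fibre coordinates. In the bundle
of lines in $\mathcal{E}$ we define $V_0$ by
\be\label{conic}
h^{-1}\big(\Nm w-P_0v^2\big)=hx^2+2\eta xv+\chi v^2-y^2=0\,.
\ee
This is a flat conic bundle over $B$ with discriminant $D_0$.

The divisor $v=0$ is a copy of $X$, with $\xi=y/x$. On it $w=2hx$ and $x\neq0$, so
$w/h$ identifies the tautological bundle with $M(-2R)$. Therefore
\be\label{n0}
N_{X/V_0}=M^{-1}(2R)\,.
\ee
The variety $V_0$ is smooth along the smooth Cartier divisor $X$. A singular
point with $v=1$ and $h\neq0$ would be a singular point of $D_0$. One with $h=0$
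would require $\eta=\chi=0$ and $x^2dh+2x\,d\eta+d\chi=0$. Both are excluded by
(ii), so $V_0$ is smooth.

The class $K_{V_0}+X$ is trivial on all fibres and hence pulled back from $B$. It
is also trivial on $X$. Since $\pi$ is ramified, $\pi^*$ is injective on line
bundles, and so $K_{V_0}+X\sim0$. By (ii) the two lines over $D_0$ are exchanged
by monodromy. The preimage of every prime divisor of $B$ is thus irreducible,
which gives $H^2(V_0,\QQ)=H^2(B,\QQ)\oplus\QQ[X]$.

Next we add the stacks, one after the other. For each $a$ we blow up the
subvariety $C_a\subset X$ exactly $N_a$ times. The strict transform of $X$ is
isomorphic to $X$ at every step. Each centre is therefore smooth, however the
stacks intersect. For $d=1$ this is the familiar blow-up of points on an
anticanonical curve, cf.~\cite{CDW}.

Call the resulting smooth variety $q:V\to B$. Its fibres are curves, because the
centres are finite over $B$. We have $Rq_*\cO_V=\cO_B$. The centres have
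codimension two and lie on $X$, so~(\ref{n0}) becomes
\be\label{n1}
K_V+X\sim0\,,\qquad N_{X/V}=M^{-1}\Big(2R-\sum_aN_aC_a\Big)=\cO_X(-2R)\,.
\ee

Let $E_{a,i}$, $1\le i\le N_a$, be the total transforms of the exceptional
divisors. They satisfy $E_{a,i}|_X=C_a$. We define the {\it root divisors}
\be\label{roots}
\begin{array}{ll}
F_{a,i}=E_{a,i}-E_{a,i+1}&\mbox{for all types, }1\le i<N_a\,,\\[2pt]
G_a=q^*D_a-E_{a,1}&\mbox{for type Sp}\,,\\[2pt]
G_a=q^*D_a-E_{a,1}-E_{a,2}&\mbox{for type SO, }N_a\ge2\,.
\end{array}
\ee
They are effective, since at each subtraction the divisor contains the next
centre. Their restrictions to $X$ are the zero divisor, so they are disjoint from
$X$.

To see their structure, restrict $V$ to a disc transverse to $D_a$ at a general
point. Before the stack is added, the central fibre is a smooth conic. It meets
$X$ in two points for types U and Sp and is tangent to $X$ for type SO. We blow up
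one of the two points, both points, or the point of tangency, $N_a$ times. The
fibre components which miss $X$ are then $(-2)$-curves. They form the Dynkin
diagrams $A_{N_a-1}$, $A_{2N_a-1}$ and $D_{N_a}$ respectively, the last being
empty for $N_a=1$. For type Sp the monodromy of $C_a\to D_a$ reverses the chain.

These curves are the rulings of the divisors~(\ref{roots}), which are therefore
prime. Their intersection numbers with the root divisors give minus the Cartan
matrix of the non-abelian part of~(\ref{alg}). Over a general point of any other
divisor of $B$, every fibre component meets $X$.

We will also need the cohomology of the root divisors. The divisor $F_{a,i}$ is a
$\CP^1$-bundle over $C_a$. For $G_a$, recall that the exceptional divisor $E$ of a
blow-up $\beta$ in codimension two has $R\beta_*\cO(E)=\cO$. This gives
$Rq_*\cO(-G_a)=\cO_B(-D_a)$ and hence $Rq_*\cO_{G_a}=\cO_{D_a}$. The normal bundle
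of a root divisor $F$ is its dualizing sheaf, by~(\ref{n1}). Serre duality
therefore yields
\be\label{eF}
h^0(N_F)=0\,,\qquad e_F:=h^1(N_F)=
\begin{cases}h^0(K_{C_a})&\mbox{for }F=F_{a,i}\,,\\
h^0(K_{D_a})&\mbox{for }F=G_a\,.\end{cases}
\ee

\section{The M-theory cycles at finite coupling}\label{fin}

In this section we glue $V$ to a second component and smooth the union while
keeping all root divisors. Let $W$ be the $\CP^1$-bundle obtained by adding a
section $Z$ at infinity to $L$, and let $s$ be the fibre coordinate of $L$. It
contains $X=\{s^2=h\}$ as an anticanonical divisor with normal bundle $\cO_X(2R)$.
We set
\be
\varphi:\ Y_0=V\cup_XW\ \to\ B\,.
\ee
This is a proper normal crossing variety with trivial dualizing sheaf. The
sequence $0\to\cO_{Y_0}\to\cO_V\oplus\cO_W\to\cO_X\to0$ gives
\be\label{van}
\varphi_*\cO=\cO_B\,,\qquad R^1\varphi_*\cO=K_B\,,\qquad
H^i(Y_0,\cO)=0\quad(0<i\le d)\,.
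\ee

By~(\ref{n1}) the two normal bundles of $X$ are dual, i.e.\ $Y_0$ is
$d$-semistable. The logarithmic Bogomolov-Tian-Todorov theorem now applies. It
states that the log smooth deformations of a proper $d$-semistable normal
crossing variety with trivial dualizing sheaf are unobstructed over $\CC[[t]]$.
Here $u_1u_2=t$ is the local equation along the double locus. This is
Corollary~1.2 of~\cite{FP}, which extends the smoothing theorem of Kawamata and
Namikawa~\cite{KN} and does not require projectivity.

A general smoothing destroys the root divisors and Higgses the gauge group. To
control this, we first let the branes move independently at $t=0$. Since
$H^1(X,\cO)=0$, every normal vector
\be
z_{a,i}\in H^0(C_a,N_{C_a/X})=H^0(C_a,K_{C_a})\,,\qquad 1\le i\le N_a\,,
\ee
comes from a motion of $C_a$ in its linear system. Let the $i$th centre of the
stack $a$ be displaced by $z_{a,i}$. The normal bundle~(\ref{n1}) does not change.
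The line bundle glued from $\cO_V(-X)$ and $\cO_W(X)$, which defines the
logarithmic structure, therefore exists on the whole family. We obtain a log
smooth deformation of $Y_0$ over $\CC[[z]]$ with $t=0$. By unobstructedness it
extends to a deformation over $\mathcal{S}=\CC[[z,t]]$.

Let $F$ be a root divisor. By~(\ref{van}), the line bundle $\cO(F)$ extends
uniquely over $\mathcal{S}$. By~(\ref{eF}) and~(\ref{van}), it has $h^0=1$ and
$h^1=e_F$ on $Y_0$. Its cohomology is thus computed by a minimal complex of free
modules
\be
\mathcal{S}\longrightarrow\mathcal{S}^{\,e_F}\longrightarrow\cdots\,.
\ee
The section defining $F$ extends exactly where the $e_F$ entries of the first map
vanish. The same count is known for ruled surfaces in smooth
threefolds~\cite{Wilson}. Altogether we have $e=\sum_Fe_F$ equations for $z$
and~$t$.

The main point is that their linear parts in $z$ are independent. Suppose that
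they all vanish on a vector $z$. Then all root divisors extend to the
corresponding first-order deformation of $V$, where they remain disjoint from
$X$. We draw three conclusions.
\begin{itemize}
\item The divisor $F_{a,i}+E_{a,i+1}$ belongs to the linear system of $E_{a,i}$,
which has only one member. Restricting to $X$ shows that the two displaced
centres coincide. Hence $z_{a,i}=z_{a,i+1}$.
\item For type Sp, the divisor $G_a+E_{a,1}$ belongs to the linear system of
$q^*D_a$ and is therefore pulled back from $B$. So the displaced centre is
$\sigma$-invariant. In the decomposition
\[
H^0(C_a,N_{C_a/X})=H^0(D_a,N_{D_a/B})\oplus H^0(D_a,K_{D_a})\,,
\]
the second component of $z_{a,1}$ must vanish.
\item For type SO, the same argument shows that the sum of the first two
displaced centres is $\sigma$-invariant. Since $\sigma$ reverses the normal
direction of $R$, this means $z_{a,1}+z_{a,2}=0$.
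\end{itemize}
By~(\ref{eF}), these conditions define a subspace of codimension exactly $e$. The
$e$ linear parts therefore have rank $e$. By the formal implicit function
theorem, the equations have a solution $z=z(t)$ with $z(0)=0$. The solution space
is in fact smooth, with $t$ and the motions of the stacks as independent
coordinates. Our equations take over the role of the periods $z_I\pm z_J$ of the
shrinking cycles in~\cite{BHT}.

We now check that the fibration survives along $z=z(t)$, following the idea
of~\cite{Kollar}. Let $Y^{(j)}$ be the deformation modulo $t^{j+1}$, and suppose
that local functions on $B$ have been lifted to $Y^{(j-1)}$. The obstruction to
lifting them further is the connecting map
$\varphi_*\cO_{Y^{(j-1)}}\to R^1\varphi_*\cO_{Y_0}=K_B$. This is a derivation which
vanishes on multiples of $t$. It thus defines an element of
\be
H^0(B,T_B\otimes K_B)=H^0(B,\Omega_B^{d-1})=0\,.
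\ee
Hence the sheaves $\varphi_*\cO_{Y^{(j)}}$ define a formal deformation of $B$, to
which $\varphi$ extends. Since $H^2(B,\cO)=0$, a sufficiently ample embedding
$B\subset\CP^r$ extends as well. So does the section $Z$, whose normal bundle
$K_B$ has $H^1(B,K_B)=0$.

It remains to pass from formal to convergent series. The deformation of $Y_0$,
the root divisors, $Z$ and the graph of the map to $\CP^r$ define a formal arc in
a finite-dimensional analytic space. This space is the fibre product of the
relative Douady spaces over the Kuranishi space of $Y_0$. By Artin's approximation
theorem~\cite{Artin} there is a convergent arc which agrees with it modulo $t^2$.
The local equation along $X$ is then $u_1u_2=t+O(t^2)$. Consequently the total
space and the fibres $Y_t$, $t\neq0$, are smooth. By~(\ref{van}), $Y_t$ has trivial
canonical bundle and the vanishing cohomology claimed in Result~2.

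The $(d+1)$th power of the hyperplane class vanishes on $Y_t$, as it does on
$Y_0$. The image of $Y_t$ in $\CP^r$ is therefore irreducible of dimension at most
$d$. It contains the embedded image $B_t$ of $Z_t$, so it equals $B_t$. We obtain a
fibration $Y_t\to B_t$ with section $Z_t$. For small $t$ all its fibres are curves,
and hence it is flat.

\section{The discriminant and the gauge algebra}\label{gauge}

We first verify that this family is a lift of $P$. Each fibre of $\varphi$ has
trivial dualizing sheaf and $h^0(\cO)=1$, and the section meets it in a smooth
point. The sheaves $\varphi_*\cO(jZ)$, $j\ge1$, are therefore locally free of rank
$j$ and commute with base change. They define a Weierstrass model over the whole
family. At $t=0$ their sections are constant along the fibres of $V$. They are
thus polynomials in $s$ whose restriction to $X$ is $\sigma$-invariant. The
generators $x=s^2-h$ and $y=s(s^2-h)$ obey
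\be
y^2=x^2(x+h)\,.
\ee
This gives the first two conditions of~(\ref{lift}), with $h$ rescaled by $-1/3$.

To find the leading coefficient of $\Delta$, take a small disc $U\subset B$
transverse to a prime divisor at a general point. Let $m$ be the order of $P$ along
that divisor, and deform the disc to $U_t\subset B_t$. The surface
$\varphi^{-1}(U_t)$ is smooth and relatively minimal. Its Euler number therefore
equals the number of zeros of $\Delta$ on $U_t$. For small $t$ this is the order of
the leading coefficient along the divisor.

The surface $V|_U$ is $\CP^1\times U$ blown up $m$ times. The curve $X|_U$ consists
of two discs, or of one if the divisor is a component of $R$. Hence
\be
\chi\big(\varphi^{-1}(U_t)\big)=\chi(V|_U)+\chi(W|_U)-2\chi(X|_U)=
\begin{cases}m+2&\mbox{along }R\,,\\ m&\mbox{otherwise}\,.\end{cases}
\ee
The leading coefficient has the same divisor as $h^2P$, which
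completes~(\ref{lift}).

We now turn to the non-abelian gauge algebra. The deformed root divisors are prime
and disjoint from $Z_t$. Their general rulings have trivial normal bundle inside
them and deform with them. They are thus fibral divisors of $Y_t$, with the same
Cartan matrix as in Sect.~\ref{stacks}.

Suppose that, for a sequence $t\to0$, there is a further fibral prime divisor whose
general fibre misses $Z_t$. Its image is a component of the discriminant, so a
subsequence of these images converges to a divisor of $B$. Choose a general point
$b$ of this divisor and general points $b_t\to b$ of the images. Over $b_t$ the
extra divisor contains a curve $\gamma_t$ with $Z\cdot\gamma_t=0$ and
$F\cdot\gamma_t\ge0$ for all root divisors $F$. We also have $V\cdot\gamma_t=0$,
where $V$ is regarded as a divisor in the total space.

By flatness, a subsequence of the $\gamma_t$ converges to a non-zero effective
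cycle $\gamma$ in the fibre over $b$, with the same intersection numbers. From
$Z\cdot\gamma=0$ we get $\gamma\subset V$. Since $\cO(V)|_V=\cO(-X)$, we then have
$X\cdot\gamma=0$, so $\gamma$ is a sum of rulings of root divisors. By positivity of
the Cartan matrix, such a sum has negative intersection with some root divisor.
This is a contradiction. The non-abelian algebra is therefore exactly that
of~(\ref{alg}).

Finally we count the abelian factors, using the standard computation of $b_2$ for
a smoothing~\cite{Lee}. Put $n=\sum_aN_a$ and $b=b_2(B)$. The space $H^2(V,\QQ)$ is
spanned by $H^2(B,\QQ)$, $X$ and the $E_{a,i}$, and has dimension $b+1+n$. We also
have $b_2(W)=b+1$. Because $X|_X=-2R$ is invariant, the joint image of these spaces
in $H^2(X,\QQ)$ is spanned by the invariant classes and the $[C_a]-[\sigma C_a]$.
It has dimension $b+\kappa$. Since $H^1(X,\QQ)=0$, the Mayer-Vietoris sequence
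gives $b_2(Y_0)=b+2+n-\kappa$.

The collapsing map $Y_t\to Y_0$ has circles as fibres over $X$. Its Leray sequence
\be
H^0(X,\QQ)\to H^2(Y_0,\QQ)\to H^2(Y_t,\QQ)\to H^1(X,\QQ)=0
\ee
removes the single non-zero class $\cO(V)|_{Y_0}$. Hence
\be
b_2(Y_t)=b+1+n-\kappa\,.
\ee
All of these classes come from divisors, since $H^2(Y_t,\cO)=0$ and $Y_t$ is
birational to its projective Weierstrass model. There are $n-n_U$ root divisors.
The Shioda-Tate-Wazir formula~\cite{Wazir} therefore gives the Mordell-Weil rank
\be
b_2(Y_t)-b-1-(n-n_U)=n_U-\kappa\,.
\ee
This completes the proof of Result~2. Note that we do not claim that $Y_t$ is
K\"ahler. Massive $U(1)$ factors are known to lead to non-K\"ahler
resolutions~\cite{BCV}.

As an illustration, let $B=\CP^2$ and place $N_a$ branes on tritangent lines
$\ell_a$ of any smooth sextic, with $\sum_aN_a=24$. These are stacks of type U and
$D_0$ is empty. Our two results settle all such configurations. A lift exists if
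and only if the product of the lines with odd $N_a$ is a square modulo $h$. In that
case there is a lift with gauge algebra
$\bigoplus_a\mathfrak{su}(N_a)\oplus\mathfrak{u}(1)^{n_U-\kappa}$.

One such case can be checked directly. Take $h=a_1^2-\ell_1\cdots\ell_6$, with $a_1$
a general cubic, and six odd multiplicities. Let $C_a=\{\ell_a=0,\ \xi=a_1\}$. The
classes $[C_a]-[\sigma C_a]$ have square $-10$ and mutual product $2$, so
$\kappa=5$ and one $U(1)$ stays massless. This agrees with the Tate model
\be
y^2+a_1xy+t\prod_a\ell_a^{(N_a-1)/2}\,y=x^3-\tfrac14\,\ell_1\cdots\ell_6\,x^2\,,
\ee
which has the extra section $x=y=0$. A Tate form of this kind needs a single cubic
$a_1$ with $h=a_1^2$ on all the lines. Result~2 has no such requirement.

\section{Summary and Outlook}

We have determined which D7-brane configurations on a smooth orientifold with
O7$^-$-planes come from a weak coupling limit of F-theory. The answer depends only
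on the restriction of the brane to the O7-plane. It consists of the double
intersection rule of~\cite{BHT} and the vanishing of a class in
$H^1(\mathrm{O7},\ZZ_2)$. There is no further obstruction from the geometry of the
base, and limits more general than Sen's give no further configurations.

We have also carried the control of gauge groups by M-theory cycles from the base
$\CP^1$ to bases of any dimension. The equations which keep these cycles have
independent linear parts in the brane positions, so finite-coupling corrections
can always be absorbed by moving the branes. The resulting fibration has the
perturbative non-abelian algebra, and its Mordell-Weil rank equals the number of
massless $U(1)$ factors.

Several cases remain open. Result~2 does not cover O3-planes or singular stacks,
and it proves existence without giving the Weierstrass coefficients in closed
form. Neither result covers O7$^+$-planes or a singular double cover $X$, and we
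have not included fluxes or the D3 tadpole. It would also be interesting to
identify $\alpha(P)$ with a torsion charge in the K-theory of the orientifold.

\end{document}
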